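\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\SL}{\operatorname{SL}_2(\C)}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gE}{\mathsf{E}}
\newcommand{\gF}{\mathsf{F}}
\newcommand{\gY}{\mathsf{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
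\newcommand{\Zpsi}{\mathrm{Z}_N^{\psi}}
\newcommand{\ZN}{\mathrm{Z}_N}
\newcommand{\FN}{\mathrm{F}}
\newcommand{\md}{\operatorname{d}}
\newcommand{\mt}{\operatorname{t}}
\newcommand{\Ch}{\mathsf{P}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\im}{im}

\title[The quantized Chern--Simons invariant of a closed $3$-manifold]{The quantized $\SL$ Chern--Simons invariant\\ of a closed $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McPhail-Snyder's invariant $\Zpsi$ quantizes the $\SL$ Chern--Simons invariant of a link exterior in $S^3$. We extend it to closed oriented $3$-manifolds containing a possibly empty link. The extension exists for every $N\ge2$, has no phase ambiguity, and is defined for every representation whose image contains an element of trace different from $\pm2$, in particular for every irreducible one. When $4\mid N$ it also uses a spin structure. The main step is to show that the holonomy braiding is natural with respect to all morphisms of modules. We also prove McPhail-Snyder's conjecture on opposite decorations, and his conjecture on boundary-parabolic representations for all nonabelian representations.
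\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed oriented $3$-manifold and $\rho\colon\pi_1(M)\to\SL$ a representation. The Chern--Simons invariant of $(M,\rho)$ is a complex number which, for a hyperbolic holonomy, encodes the volume. McPhail-Snyder \cite{M} quantized this invariant for exteriors of links in $S^3$. In this paper we carry his quantization over to closed manifolds and to links in them. Along the way we settle two conjectures of \cite{M} about the link invariant.

\subsection{The quantum invariant of a link}

Let $L\subset S^3$ be a framed oriented link and $\rho$ a representation of its group. A \emph{log-decoration} gives each component a line $p\subset\C^2$ preserved by the peripheral subgroup and a number $\mu$ such that the meridian acts on $p$ by $m=e^{2\pi\ii\mu}$. The main theorems of \cite{M} produce a functor $\cZ$ on tangles carrying such data, and from it a number
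\[
\Zpsi(L,K;\rho,\mu)\in\C
\]
for each integer $N\ge2$ and each component $K$ of $L$. The crossings are the holonomy $R$-matrices of McPhail-Snyder and Reshetikhin \cite{MR}. These fix the phase, which was undetermined in the invariants of Blanchet, Geer, Patureau-Mirand and Reshetikhin \cite{BGPR}.

Three problems about this invariant are posed in \cite{M}. The first is to extend it to all $3$-manifolds by surgery. The second is to show that it does not change when a decoration is replaced by its opposite (Conjecture~2 there). The third is to explain a symmetry and a vanishing pattern observed numerically at boundary-parabolic representations (Conjecture~3 there). The subsequent papers \cite{Ma,Mb} concern state integrals and the Fourier transform of the $R$-matrix. As far as we know, all three problems have remained open.

\subsection{Overview of the construction}

Invariance under Kirby moves requires more than invariance under Reidemeister moves. One must be able to fuse parallel strands, carry the fusion vertex around a component, and find that it comes back unchanged. In the present setting every crossing changes the modules on the strands. The vertex is therefore transported through a family of $\Hom$ spaces, and could return multiplied by a scalar.

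We show that this transport does not depend on the path. The Reidemeister III move reduces the question to crossings at which a certain vector is an eigenvector of the passing strand. There are two eigenlines to consider. On one the quantum dilogarithms in the $R$-matrix cancel, and near the other they tend to a Gaussian. In both cases what remains is a shift operator with coefficient exactly $1$.

\subsection{Results}

Call a matrix in $\SL$ \emph{regular} if its trace is not $\pm2$, and call a representation \emph{non-unipotent} if its image contains a regular matrix. A group with no regular element fixes a line and is abelian, so irreducible representations are non-unipotent. Put $\omega^x=e^{2\pi\ii x/N}$ and
\begin{equation}\label{eq:d}
\nu=\mu-\frac{N-1}{2},\qquad [\nu]=\frac{\omega^{N\nu}-\omega^{-N\nu}}{\omega^{\nu}-\omega^{-\nu}},\qquad \md(\mu)=\frac{(-1)^{N-1}N}{[\nu]}.
\end{equation}
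The function $\md(\mu)^{-1}$ is entire. It vanishes exactly when $2\mu\in\Z$ and $2\mu\not\equiv-1\pmod N$.

Set $\epsilon=1$ if $4\nmid N$ and $\epsilon=-1$ if $4\mid N$. When $\epsilon=1$, a \emph{representation} of a $3$-manifold is a homomorphism from its fundamental group to $\SL$. When $\epsilon=-1$, it is a homomorphism from the fundamental group of the oriented frame bundle that sends the nontrivial loop in a fiber to $-1$. A spin structure identifies the second notion with the first, and in $S^3$ we always make this identification. Finally let
\begin{equation}\label{eq:Delta}
\Delta_\pm=(-1)^{N-1}\epsilon N\,\omega^{\mp(N-1)^2/2}\sum_{k}\omega^{\pm k(k-1)},
\end{equation}
where $k$ runs over $\Z/N\Z$ if $\epsilon=1$ and over $(\frac12+\Z)/N\Z$ if $\epsilon=-1$. These constants are nonzero (Lemma~\ref{lem:blowup}).

\begin{bigtheorem}\label{thm:main}
Let $N\ge2$. There is a unique way to assign a number $\ZN(M,L;\rho,\mu)\in\C$ to each closed connected oriented $3$-manifold $M$, framed oriented link $L\subset M$ (possibly empty), and log-decorated non-unipotent representation $(\rho,\mu)$ of $M\setminus L$, so that the following hold.
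\begin{enumerate}
\item $\ZN$ is invariant under orientation-preserving diffeomorphisms and under conjugation of $\rho$. It is holomorphic in $(\rho,\mu)$.
\item For every component $K$ of a link $L\subset S^3$,
\[
\Zpsi(L,K;\rho,\mu)=\md(\mu_K)^{-1}\,\ZN(S^3,L;\rho,\mu).
\]
\item Suppose that a component $J$ of $L$ has regular meridian and that $\rho$ extends over the manifold $M'$ obtained by surgery on $J$. Then
\[
\ZN(M',L\setminus J;\rho,\mu)=\Delta_+^{-s_+}\Delta_-^{-s_-}\sum_{k=0}^{N-1}\md(\mu_J+k)\,\ZN(M,L;\rho,\mu_J+k).
\]
Here $(s_+,s_-)=(1,1)$ if $J$ has infinite order in $H_1(M)$. Otherwise it is $(1,0)$, $(0,1)$ or $(0,0)$ as the rational self-linking of $J$ is positive, negative or zero.
\end{enumerate}
\end{bigtheorem}

The hypothesis on $\rho$ cannot be dropped, since $\ZN(S^1\times S^2;\rho)$ has a pole at the trivial representation (Example~\ref{ex:pole}). For $N=2$ the product of the invariants of $M$ and $-M$ is an explicit multiple of the Reidemeister torsion (Corollary~\ref{cor:torsion}).

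Suppose the peripheral subgroup of a component preserves two distinct lines $p$ and $\bar p$. The log-decoration \emph{opposite} to $(p,\mu)$ is $(\bar p,N-1-\mu)$. If the meridian is a non-scalar parabolic we use the same definition with $\bar p=p$. The next result proves \cite[Conjecture~2]{M}.

\begin{bigtheorem}\label{thm:opposite}
Passing to the opposite log-decoration on any component leaves $\Zpsi(L,K;\rho,\mu)$ and $\ZN(M,L;\rho,\mu)$ unchanged. It leaves the value of $\cZ$ on a tangle unchanged if the component is closed. The same holds for an open component with non-scalar meridian, once the modules at its ends are identified by the isomorphisms of Lemma~\ref{lem:iota}.
\end{bigtheorem}

\begin{bigtheorem}\label{thm:parabolic}
Let $L\subset S^3$ be a log-decorated link and $K$ a component.
\begin{enumerate}
\item Let $J$ be a component with framing $f$ whose framed longitude acts on its line $p$ by $\ell$. Multiply the meridians of $J$ by $(-1)^N$ and add $N/2$ to $\mu_J$. Then $\Zpsi(L,K;\rho,\mu)$ is multiplied by $\ell\,\big((-1)^{N-1}\ii^N\big)^{f}$ if $J=K$, and by $(-1)^{N-1}$ times this number if $J\ne K$.
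\item If $\rho$ is non-unipotent, $2\mu_K\in\Z$ and $2\mu_K\not\equiv-1\pmod N$, then $\Zpsi(L,K;\rho,\mu)=0$.
\end{enumerate}
\end{bigtheorem}

This settles \cite[Conjecture~3]{M}. For a zero-framed knot with a boundary-parabolic representation, part (a) identifies the conjectured sign as the longitude eigenvalue $\ell=\pm1$. Part (b) gives the conjectured vanishing for every nonabelian representation. Abelian ones must be excluded, because the unknot has invariant $1$. Theorem~\ref{thm:main}(b) also shows that the renormalized limit proposed in \cite[\S6.2]{M} exists at nonabelian representations.

We do not construct the TQFT anticipated in \cite{M}, and we prove nothing about the volume conjecture stated there.

\subsection{Related constructions}

Our surgery formula follows the pattern of Reshetikhin and Turaev \cite{RT}, which Turaev \cite{Tur} adapted to manifolds with flat bundles for semisimple crossed categories. The closest earlier result is that of Costantino, Geer and Patureau-Mirand \cite{CGP}, who define surgery invariants for cohomology classes, that is, for diagonal representations. The case $4\mid N$ of their theory is treated with spin structures in \cite{BCGP}. Our invariant reduces to that of \cite{CGP} for diagonal $\rho$, and we borrow from that paper the device of an auxiliary meridian with a generic color.

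For nonabelian representations, the earlier invariants of general $3$-manifolds known to us are of a different kind. The quantum hyperbolic invariants of Baseilhac and Benedetti \cite{BB} are state sums defined up to a root of unity. The invariants of Geer and Patureau-Mirand \cite{GP13} are of Turaev--Viro type and use no braiding; see \cite{CGHP} for a recent homotopy field theory in that direction. Holonomy braidings go back to Kashaev and Reshetikhin \cite{KR04,KR05}, and modified traces to \cite{GPT,GP18}.

\subsection*{Plan of the paper}
Section~\ref{sec:recall} states what we use from \cite{M,MR}. Section~\ref{sec:slide} proves naturality of the braiding. Section~\ref{sec:decor} proves Theorem~\ref{thm:opposite} in $S^3$ and Theorem~\ref{thm:parabolic}(a). Section~\ref{sec:trace} treats modified traces and proves Theorem~\ref{thm:parabolic}(b). Section~\ref{sec:surgery} proves Theorem~\ref{thm:main}, and Section~\ref{sec:examples} gives examples. Appendix~\ref{app} contains two computations with quantum dilogarithms.

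\subsection*{Conventions}
We write $q=\omega^{1/2}$ and $\ii$ for the imaginary unit. As in \cite{M}, diagrams carry the blackboard framing and run from left to right, and tensor factors are listed from top to bottom. \emph{Generic} means outside a proper Zariski closed set.

\section{Colors, gauges, and the braiding}\label{sec:recall}

\subsection{Points}

Let $\U$ be the Hopf algebra generated by $\gK^{\pm1},\gE,\gF$ with
\begin{gather*}
\gK\gE=q^2\gE\gK,\qquad \gK\gF=q^{-2}\gF\gK,\qquad [\gE,\gF]=(q-q^{-1})(\gK-\gK^{-1}),\\
\Delta\gK=\gK\otimes\gK,\qquad \Delta\gE=\gE\otimes\gK+1\otimes\gE,\qquad \Delta\gF=\gF\otimes1+\gK^{-1}\otimes\gF.
\end{gather*}
Its pivot is $\gK^{1-N}$. The Casimir $\Omega=\gE\gF+q^{-1}\gK+q\gK^{-1}$ is central and is fixed by the antipode.

For $a,b\in\C^\times$ and $\mu\in\C$, let $\Gamma(a,b,\mu)$ be the $N$-dimensional space spanned by vectors $\ket\beta$, where $e^{2\pi\ii\beta}=b$, subject to $\ket{\beta+N}=a^{-1}\ket\beta$. With $\gY\ket\beta=\omega^\beta\ket\beta$, it is a $\U$-module by
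\[
\gK\ket\beta=\ket{\beta-1},\qquad \gE=q\gY(\omega^\mu-\gK),\qquad \gF=\gY^{-1}(1-\omega^{-\mu}\gK^{-1}).
\]
The Casimir acts by $\omega^{\mu+1/2}+\omega^{-\mu-1/2}$. For $e^{2\pi\ii\alpha}=a$ the weight vectors
\[
v(\alpha)=\sum_{k=0}^{N-1}\omega^{\alpha(\beta+k)}\ket{\beta+k}
\]
do not depend on $\beta$, and satisfy
\begin{equation}\label{eq:weights}
\gK v(\alpha)=\omega^\alpha v(\alpha),\qquad \gE v(\alpha)=\omega^{\mu+1/2}(1-\omega^{\alpha-\mu})\,v(\alpha+1).
\end{equation}

A \emph{color} is a triple $x=(g,p,\mu)$, where $g\in\SL$ acts on the line $p$ by $m=e^{2\pi\ii\mu}$. We write $x^h=(h^{-1}gh,h^{-1}p,\mu)$. A \emph{gauge} is a pair $(u,e)$ of nonzero vectors in $\C^2$, taken up to a common scalar. Using $p$ also for a spanning vector, put
\begin{equation}\label{eq:module}
V_x(u,e)=\Gamma(a,b,\mu),\qquad a=\frac{\det(gu,e)}{\det(u,e)},\qquad b=-\frac{\det(p,e)}{\det(p,u)}.
\end{equation}
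This is the module of \cite{M}. There $u$ is the shadow color of the region above the point, $p$ is the kernel of the decorating row vector, and $e$ is the second standard basis vector. Letting $e$ vary adds no generality, because $V_{x^h}(u,e)=V_x(hu,he)$.

A \emph{word} $X$ is a list of signed colors, and is \emph{positive} if all signs are $+$. Its \emph{holonomy} is $g_X=g_n^{\pm1}\cdots g_1^{\pm1}$, and we call $X$ regular if $g_X$ is. Give the top region the shadow $u$, and multiply the shadow by $g^{\pm1}$ on passing below each letter. A positive letter below shadow $s$ contributes $V_x(s,e)$, and a negative one contributes $V_x(g^{-1}s,e)^*$. Their tensor product is denoted $X(u,e)$, so that $X^h(u,e)=X(hu,he)$.

A gauge is \emph{admissible} for a word or diagram if all determinants occurring in \eqref{eq:module} are nonzero. Generic gauges are admissible.

\begin{lemma}\label{lem:center}
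Let $X$ be a word with holonomy $g$.
\begin{enumerate}
\item On $X(u,e)$ we have
\[
\gK^N=\frac{\det(gu,e)}{\det(u,e)},\qquad \gE^N=-\frac{\det(ge,e)}{\det(u,e)},\qquad \gF^N=\frac{\det(u,gu)}{\det(gu,e)}.
\]
\item Let $(g,p,\mu)$ be a regular color and $(u,e)$ a generic gauge. Every module with the central character in \textup{(a)} is a direct sum of the $N$ non-isomorphic simple modules $V_{(g,p,\mu+k)}(u,e)$, $0\le k<N$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Gamma(a,b,\mu)$ one has $\gK^N=a$, $\gE^N=b(a-m)$ and $\gF^N=(a-m^{-1})/ab$ \cite[\S3]{MR}. By \eqref{eq:module},
\[
gu=au+b^{-1}(a-m^{-1})e,\qquad ge=-b(a-m)u+(m+m^{-1}-a)e.
\]
This gives (a) for one positive letter. Substitution shows that the formulas are compatible with $\Delta\gE^N=\gE^N\otimes\gK^N+1\otimes\gE^N$ and $\Delta\gF^N=\gF^N\otimes1+\gK^{-N}\otimes\gF^N$. Hence they hold for tensor products and duals.

In (b), $\gE$ is invertible, so the modules are simple by \eqref{eq:weights}. They have distinct Casimir values. The quotient of $\U$ by the central character has dimension $N^3$, so it is the product of their $N$ endomorphism algebras.
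\end{proof}

\subsection{Crossings}

At a positive crossing the over-strand runs from segment $1$ (upper left) to segment $3$ (lower right). The under-strand runs from segment $2$ to segment $4$, and $x_4=x_2^{g_1}$. The crossing is \emph{pinched} if $p_1=p_2$. Let $\varphi$ and $\tilde\varphi$ be the quantum dilogarithms recalled in Appendix~\ref{app}, and put
\[
\zeta_{\rm N}=\beta_4-\beta_1,\quad \zeta_{\rm W}=\beta_2-\beta_1-\mu_1,\quad \zeta_{\rm S}=\beta_2-\beta_3+\mu_2-\mu_1,\quad \zeta_{\rm E}=\beta_4-\beta_3+\mu_2.
\]
The braiding $c\colon V_1\otimes V_2\to V_4\otimes V_3$ of \cite[\S5.3]{M} sends $\ket{\beta_1}\otimes\ket{\beta_2}$ to $\sum\cK\,\ket{\beta_4}\otimes\ket{\beta_3}$. The sum is over $\beta_3,\beta_4$ modulo $N$, and
\begin{equation}\label{eq:kernel}
\cK=\frac1N\,\frac{\varphi(\zeta_{\rm N})\varphi(\zeta_{\rm S})}{\varphi(\zeta_{\rm E})\tilde\varphi(\zeta_{\rm W})}\,\omega^{\mu_1(\beta_3-\beta_1)+\mu_2(\beta_2-\beta_4)-\mu_1\mu_2}.
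\end{equation}
Negative crossings are the inverse maps, and cups and caps come from the pivot. We use the following results.

\begin{theorem}[\cite{M,MR}]\label{thm:known}\leavevmode
\begin{enumerate}
\item The braiding is an isomorphism of modules, holomorphic in the colors and gauge at all admissible crossings, including pinched ones. In a given gauge, the value $\cZ(D)$ of an admissible diagram depends only on the colored isotopy class of $D$ \cite[Theorem~1, \S7.1]{M}.
\item $\End_\U V_x(u,e)=\C$ \cite[\S9.1]{M}. The scalar assigned to a $1$-$1$ tangle with closure $L$ and open component $K$ is $\Zpsi(L,K;\rho,\mu)$. It is independent of the tangle and the gauge, and holomorphic in $(\rho,\mu)$ \cite[Theorem~2]{M}.
\item A positive curl acts on $V_x$ by $\theta(\mu)=\omega^{\nu^2-(N-1)^2/4}$ \cite[Theorem~1]{M}. Consider a zero-framed meridian circle with linking number $1$ and color $(g',p,\mu')$, where $g'$ commutes with $g$ and $p$ is the line of $x$. It acts on $V_x$ by $\omega^{2\nu\nu'}[\nu]$ \cite[\S6.3]{M}.
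\item Let $R$ be $c$ followed by the flip of the two factors, and let subscripts indicate tensor factors. Then $R\Delta(\xi)=\Delta^{\rm op}(\xi)R$ for $\xi\in\U$, and
\[
R\gE_1=\gE_1\gK_2R,\qquad R\gF_2=\gK_1^{-1}\gF_2R,\qquad R\gK_1=(\gK_1-q^{-1}\gE_1\gF_2\gK_2)R.
\]
By the hexagon identities for the outer $R$-matrix, these relations persist when either strand is replaced by a positive word \cite{KR04}, \cite[\S2.2]{MR}, \cite[\S5.3]{M}.
\end{enumerate}
\end{theorem}

\section{Naturality of the braiding}\label{sec:slide}

\subsection{Flat morphisms}

Let $X$ be a word and $y=(h,p,\mu)$ a color. We consider two diagrams. In the first, a strand colored $y$ starts above $X$ and crosses over it. This turns the module $X(u,e)$ into $X^h(h^{-1}u,e)=X(u,he)$. In the second, a strand starts below $X$, crosses under it, and emerges with color $y$. This turns $X(u,e)$ into $X(hu,e)$. Write $c_{y,X}$ and $c_{X,y}$ for their values. The modules at the two ends of the passing strand depend on $X$ only through $g_X$.

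\begin{definition}
Let $X$ and $Y$ have the same holonomy. A \emph{flat morphism} $f\colon X\to Y$ is a holomorphic family of module maps $f(u,e)\colon X(u,e)\to Y(u,e)$, defined for generic gauges, such that for each color $y$ the identities
\begin{align}
c_{y,Y}\,\big(1\otimes f(u,e)\big)&=\big(f(u,he)\otimes1\big)\,c_{y,X},\label{eq:A}\\
c_{Y,y}\,\big(f(u,e)\otimes1\big)&=\big(1\otimes f(hu,e)\big)\,c_{X,y}\label{eq:B}
\end{align}
hold in a generic gauge. Its \emph{conjugate} $f^h\colon X^h\to Y^h$ is $f^h(u,e)=f(hu,he)$.
\end{definition}

Flat morphisms are closed under composition, tensor product and conjugation. The value of a tangle is flat by isotopy invariance. Since gauges are taken up to a common scalar, $f^{-1}=f$, where the exponent is the central element $-1\in\SL$. The aim of this section is to show that every module map extends to a flat morphism.

\subsection{Transport across a strand}

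Fix positive words $X,Y$ with the same holonomy. For admissible gauges write $H(u,e)=\Hom_\U(X(u,e),Y(u,e))$.

\begin{lemma}\label{lem:transport}
Whenever the diagrams are admissible, \eqref{eq:A} and \eqref{eq:B} define isomorphisms
\[
A_y\colon H(u,e)\to H(u,he),\qquad B_y\colon H(u,e)\to H(hu,e).
\]
They are holomorphic in all colors and in the gauge.
\end{lemma}

\begin{proof}
Treat $X\oplus Y$ as a single module and apply Theorem~\ref{thm:known}(d) to it and the passing strand. The elements $\Delta(\U),\gE_1,\gF_2,\gK_1$ generate the image of $\U\otimes\U$ in the endomorphisms of the source.

Their conjugates by $R$ generate the image of $\U\otimes\U$ on the target. Indeed, the conjugates generate $\Theta=(\gK_1^{-1}\gF_2)(\gE_1\gK_2)$ and the invertible element $\gK_1(1-q^{-1}\Theta)$, and hence $\gK_1$. From it we obtain $\gK_2$, $\gE_1$ and $\gF_2$, and then $\gE_2$ and $\gF_1$ from $\Delta^{\rm op}(\U)$.

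So conjugation by $R$ identifies the two commutants of $\U\otimes\U$. The module of the passing strand has only scalar endomorphisms, so these commutants are the algebras $\End_\U(X\oplus Y)$ in the two gauges. Restrict to the summand $\Hom_\U(X,Y)$.
\end{proof}

We study $A$ and $B$ together. For $A$, fix $u$ and write $w=e$. For $B$, fix $e$ and write $w=u$. In either case denote the transport by $\cT_y(w)\colon H(w)\to H(hw)$. Inspecting \eqref{eq:module} gives a finite set $\Sigma\subset\PP$ such that the diagrams are admissible and unpinched whenever
\[
[w],\ [hw],\ p\notin\Sigma\qquad\text{and}\qquad [w]\ne p.
\]
Until the last step of Proposition~\ref{prop:flat} we use $\cT_y(w)$ only under these conditions.

Given $w,w'$ and a generic line $p$, there is a unique $h$ preserving $p$ with $hw=w'$. Transport from a fixed $w$ therefore trivializes the spaces $H(w')$ locally, and they form a holomorphic vector bundle.

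Let $S_t\ket\beta=\ket{\beta+t}$, acting on each tensor factor. It maps $X(u,e)$ to $X(u,e^{2\pi\ii t}e)=X(e^{-2\pi\ii t}u,e)$. It intertwines the actions of $\U$ up to the Hopf automorphism that fixes $\gK$ and scales $\gE,\gF$ by $\omega^{\pm t}$. Moreover $S_{-1}=\gK$. Hence conjugation by $S_t$ preserves module maps and depends only on $e^{2\pi\ii t}$. This gives a transitive system of isomorphisms between the spaces $H(sw)$, $s\in\C^\times$, which we call \emph{rescaling}.

\begin{lemma}\label{lem:three}\leavevmode
\begin{enumerate}
\item If $y'$ has matrix $k$, then $\cT_{y^{k^{-1}}}(kw)\,\cT_{y'}(w)=\cT_{y'}(hw)\,\cT_y(w)$.
\item If $hw=m^{-1}w$, then $\cT_y(w)$ is rescaling.
\item Let $w_0\in p$, $w_1\notin p$ and $w_s=w_0+sw_1$. As $s\downarrow0$, the map $\cT_y(w_s)$ tends to the rescaling $H(w_0)\to H(hw_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pass two strands across $X$, crossing them with each other either before or after. The two diagrams are isotopic. They are admissible, since every segment and region of the extra crossing occurs in one of the four transports. Do the same for $Y$ and use the uniqueness in Lemma~\ref{lem:transport}.

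(b) The eigenvector condition holds at every crossing of the passing strand with $X$. Applying Lemma~\ref{lem:dilog}(a) at each of them gives
\begin{equation}\label{eq:shift}
c_{y,X}\big(v(\alpha)\otimes\xi\big)=S_{-\alpha}\xi\otimes v(\alpha)\quad\text{for }A,\qquad
c_{X,y}\big(\xi\otimes v(\alpha)\big)=v(\alpha)\otimes S_{-\alpha}\xi\quad\text{for }B,
\end{equation}
with $\alpha=\mu$ for $A$ and $\alpha=-\mu$ for $B$. The same formula holds for $Y$, with the same vectors $v(\alpha)$. So $\cT_y(w)$ is conjugation by $S_{-\alpha}$.

(c) The parameters $b$ on the passing strand are constant multiples of $s$ for $A$, and of $s^{-1}$ for $B$. Choose their logarithms to be $\beta(s)$ plus constants, with $\operatorname{Re}\beta(s)$ fixed. All other parameters converge. At each crossing $\operatorname{Im}\zeta_{\rm N}\to-\infty$. By Lemma~\ref{lem:dilog}(b), the matrix of the crossing tends to
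\[
\tfrac1N\,\omega^{-(\beta_4-\beta_2)(\beta_3-\beta_1)}.
\]
Up to diagonal factors this is a tensor product of two Fourier matrices, so it is invertible. Hence $\cT_y(w_s)$ has a limit.

Take $\alpha=-\mu$ for $A$ and $\alpha=\mu$ for $B$. In the limit $\beta_4-\beta_2+\alpha\in\Z$ for $A$, and $\beta_3-\beta_1+\alpha\in\Z$ for $B$. Summing a geometric series shows that the limiting matrix satisfies \eqref{eq:shift}, where each $v(\alpha)$ is divided by $\omega^{\alpha\beta(s)}$ so that its coordinates are constant. We conclude as in (b).
\end{proof}

\subsection{Independence of the path}

\begin{proposition}\label{prop:flat}
There is a holomorphic, transitive system of isomorphisms between the spaces $H(u,e)$ that contains every $A_y$ and every $B_y$.
\end{proposition}

\begin{proof}
We first treat $A$ and $B$ separately.

\emph{Step 1: passing to $\PP$.} Given $w$ and $s\in\C^\times$, choose a color $y_0$ with a generic line whose matrix multiplies $w$ by $s$. Lemma~\ref{lem:three}(a) for the pair $(y_0,y)$, together with Lemma~\ref{lem:three}(b), says that $\cT_y$ commutes with rescaling. So we may identify spaces along lines and write $\cT_y(z)\colon H(z)\to H(hz)$ for $z\in\PP\setminus\Sigma$. Now $\cT_y(z)=1$ if $hz=z\ne p$, and $\cT_y(z)\to1$ as $z\to p$ along the paths in Lemma~\ref{lem:three}(c).

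\emph{Step 2: independence of the line.} Fix $z\ne z'$ and $\mu$ with $2\mu\notin\Z$. A color $y$ with this $\mu$ and with $hz=z'$ is determined by its line $p\notin\{z,z'\}$. Any two such colors are therefore conjugate by a matrix $k$ fixing $z$ and $z'$. Let $y'$ be a color with matrix $k$ and line $z'$. Apply Lemma~\ref{lem:three}(a) at points $z_s\to z$:
\[
\cT_{y^{k^{-1}}}(kz_s)\,\cT_{y'}(z_s)=\cT_{y'}(hz_s)\,\cT_y(z_s).
\]
Both factors $\cT_{y'}$ tend to $1$, the first because $kz=z\ne z'$ and the second because $hz_s\to z'$. Thus $\cT_y(z)$ depends only on $(z,z',\mu)$. Call it $\cT^\mu(z,z')$.

\emph{Step 3: independence of $\mu$.} Let $z,z',z''$ be distinct and $2\mu'\notin\Z$. There is a unique color $y'$ with parameter $\mu'$ whose matrix fixes $z$ and sends $z'$ to $z''$, and whose line is not $z$. Its line is determined by a cross-ratio condition, and avoids $\Sigma$ if either $z$ or $\mu'$ is generic. In that case Lemma~\ref{lem:three}(a), with $y$ sending $z$ to $z'$ and having a generic line, gives
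\[
\cT^{\mu}(z,z'')=\cT^{\mu'}(z',z'')\,\cT^{\mu}(z,z').
\]
Taking $z$ generic shows that $\cT^{\mu'}(z',z'')$ does not depend on $\mu'$. Taking $\mu'$ generic then gives transitivity for all distinct triples, and a fourth point gives $\cT(z',z)\cT(z,z')=1$. The system $\cT$ is holomorphic, since locally it is composed of transports by holomorphic families of colors. Regular colors with $p\notin\Sigma$ are dense. By continuity, $\cT_y(w)=\cT(w,hw)$ whenever the diagrams are admissible.

\emph{Step 4: combining the two directions.} Put $X$ between two strands. Let the upper one cross over $X$ and the lower strand, and let the lower one cross under $X$. The two possible orders give isotopic diagrams, so $A_y$ and $B_{y'}$ commute when the lines of $y$ and $y'$ are generic. Thus transport is trivial around every rectangle $(u,e),(u',e),(u',e'),(u,e')$ of admissible gauges.

Given a closed path of moves in $u$ and in $e$, choose a generic $u''$. Triangles and rectangles push the path into the slice $u=u''$, where transport is trivial by Step~3. Finally, transport from $(u,e)$ to $(su,se)$ is conjugation by $S_tS_{-t}=1$. So the system descends to gauges taken up to a common scalar.
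\end{proof}

Let $T$ be a colored tangle and $J$ an arc of $T$. Let $g$ be the matrix at the initial point of $J$. Let $\lambda$ be the ordered product of the matrices of the arcs that $J$ passes under, with the signs of the crossings as exponents. For a word $X$ with holonomy $g$, let $T_X$ be obtained by replacing $J$ with parallel strands whose initial points are colored by $X$. The terminal points are then colored by $X^\lambda$, and the other components keep their colors.

\begin{bigtheorem}\label{thm:natural}
Let $X$ and $Y$ be any words with holonomy $g$.
\begin{enumerate}
\item In a generic gauge, every module map $X(u,e)\to Y(u,e)$ is the value of a unique flat morphism.
\item Let $f\colon X\to Y$ be flat. Attaching $f$ at the initial end of $T_Y$ gives the same value as attaching $f^\lambda$ at the terminal end of $T_X$. In particular, if $J$ joins the top points of the two sides of $T$, then
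\begin{equation}\label{eq:natural}
\cZ(T_Y)\,(f\otimes1)=(f^\lambda\otimes1)\,\cZ(T_X).
\end{equation}
\end{enumerate}
\end{bigtheorem}

\begin{proof}
(a) For positive words, the flat morphisms are exactly the parallel families for Proposition~\ref{prop:flat}. In general, move each negative letter to the bottom by a braid and bend it to the other side with a cup or cap. This identifies $\Hom(X,Y)$ with a $\Hom$ space between positive words. The identification and its inverse are given by composing with tangles, so both preserve flatness.

(b) Identities \eqref{eq:A} and \eqref{eq:B} move $f$ across a strand at a positive crossing. Inverting the crossing, or bending the passing strand with a cup and a cap, gives the same for all signs and orientations. Planar isotopy carries $f$ around cups and caps. So we may slide $f$ from one end of $J$ to the other, one strand at a time. Passing over a strand leaves the family $f$ unchanged. Passing under a strand with matrix $h$ replaces it by its conjugate by $h^{\pm1}$. At a self-crossing of $J$ the coupon passes a copy of $X$ or of $Y$, and these have the same holonomy. The total conjugation is therefore by $\lambda$.
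\end{proof}

\section{Dependence on the log-decoration}\label{sec:decor}

\subsection{Opposite decorations}

Let $x=(g,p,\mu)$ and $\bar x=(g,\bar p,\bar\mu)$ be opposite colors, so $\bar\mu=N-1-\mu$. Let $G$ be the group of matrices that commute with $g$ and preserve $p$ and $\bar p$.

\begin{lemma}\label{lem:iota}
There are flat morphisms $\iota\colon x\to\bar x$ and $\iota'\colon\bar x\to x$, fixed under conjugation by $G$, such that $\iota\neq0$ and, in a generic gauge, $\ker\iota=\im\iota'$ and $\ker\iota'=\im\iota$. If $g$ is not scalar then $\iota$ is invertible.
\end{lemma}

\begin{proof}
Suppose $g$ is not scalar. In a generic gauge $\gE$ is invertible, and $V_x$ and $V_{\bar x}$ have the same values of $\gK^N$, $\gE^N$ and $\Omega$. By \eqref{eq:weights} they are isomorphic. Let $\iota$ be a flat isomorphism and put $\iota'=0$. Since $\iota$ is unique up to a scalar, $\iota^h=\kappa(h)\iota$ for a holomorphic character $\kappa$ of $G$.

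Apply \eqref{eq:natural} to a positive curl, for which $\lambda=g$. It gives $\kappa(g)=\theta(\bar\mu)/\theta(\mu)=1$. If $m$ is not a root of unity, then $G\cong\C^\times$ and $\kappa$ is a power map killing an element of infinite order, so $\kappa=1$. Such pairs $(x,\bar x)$ are dense among the non-scalar ones, and $\kappa(h)$ is continuous in $(x,\bar x,h)$ by Lemma~\ref{lem:transport}. Every $h\in G$ is a linear combination of $1$ and $g$, so it can be perturbed along with $g$. Hence $\kappa=1$ in all non-scalar cases.

Now let $g=\pm1$. Deform $\mu$ to $\mu+s$, moving $g$ in the torus $G$. For small $s\ne0$ we have an isomorphism $\iota_s$ as above. It sends $v(\alpha)$ to $r(\alpha)v(\alpha)$, and \eqref{eq:weights} gives, for the deformed parameters,
\[
\frac{r(\alpha+1)}{r(\alpha)}=\omega^{\bar\mu-\mu}\,\frac{1-\omega^{\alpha-\bar\mu}}{1-\omega^{\alpha-\mu}}.
\]
In a generic gauge, $a-m$ and $a-m^{-1}$ are nonzero constant multiples of $m-m^{-1}$. So as $\alpha$ runs over $N$ consecutive values, exactly one numerator and one denominator vanish at $s=0$, each to first order. After normalizing, every $r(\alpha)$ vanishes to order $0$ or $1$, and some to order $0$. Then $\iota=\lim\iota_s$ and $\iota'=\lim s\iota_s^{-1}$ are diagonal matrices with complementary supports. Their flat extensions are fixed by $G$, by continuity of transport.
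\end{proof}

The lemma shows that $\iota_{x^h}:=\iota^h$ is well defined on the whole conjugacy class of $(x,\bar x)$. These are the identifications meant in Theorem~\ref{thm:opposite}. They are unique up to one scalar, which cancels between the two ends of an arc.

\begin{proof}[Proof of Theorem~\ref{thm:opposite} for tangles and for links in $S^3$]
By continuity we may work in a generic gauge. For an open component with non-scalar meridian, the claim is Theorem~\ref{thm:natural}(b) applied to $\iota$.

For a closed component, write the tangle as the partial closure of a tangle $T$ in which that component is an arc joining the top points. Its longitude $\lambda$ lies in $G$. By \eqref{eq:natural}, both $\iota$ and $\iota'$ intertwine $\cZ(T_x)$ and $\cZ(T_{\bar x})$. Partial quantum traces are additive over invariant submodules. The trace over $V_x$ is thus the sum of the traces over $\ker\iota$ and $\im\iota$. The trace over $V_{\bar x}$ is the sum of those over $\ker\iota'=\im\iota$ and $\im\iota'=\ker\iota$. So the two agree.

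Finally, for the open component $K$ of $\Zpsi(L,K)$, the two scalars are intertwined by $\iota\ne0$ and are therefore equal.
\end{proof}

\subsection{Shifts by half a period}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}(a)]
Write $L$ as a braid closure with the given framing, with the top strand on $K$ and left open. Put $\eta=(-1)^N$. Consider a segment with $j$ strands of $J$ above it, and let $s=1$ if it lies on $J$ and $s=0$ otherwise. The modification multiplies its parameters $a$ and $b$ by $\eta^s$ and $\eta^j$. So
\[
\Phi\ket\beta=e^{\pi\ii s\beta}\ket{\beta+jN/2}
\]
is a linear isomorphism from the old module to the new one, and $\gK\Phi=(-1)^s\Phi\gK$.

At a positive crossing whose strands have indicators $s_1,s_2$, these shifts leave all four arguments $\zeta$ in \eqref{eq:kernel} unchanged. They multiply $\cK$ by $e^{\pi\ii s_1(\beta_3-\beta_1)+\pi\ii s_2(\beta_2-\beta_4)}\,\ii^{Ns_1s_2}$. Therefore
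\[
c_{\rm new}\,(\Phi\otimes\Phi)=(b_2/b_4)^{s_2}\,\ii^{Ns_1s_2}\,(\Phi\otimes\Phi)\,c_{\rm old}.
\]
This extends to pinched crossings by continuity, and to negative crossings by inversion.

By \eqref{eq:module}, $b_2/b_4=\det(p_2,e)/\det(g_1^{-1}p_2,e)$. Along $J$ these factors telescope to $\det(p,e)/\det(\lambda^{-1}p,e)=\ell$. The self-crossings of $J$ contribute $\ii^{Nf}$. Each closed strand of $J$ contributes $(-1)^{N-1}$ through the pivot. If $J$ has $n$ strands then $n-1\equiv f\pmod2$. The number of closed ones is $n-1$ if $J=K$, and $n$ otherwise. Multiplying these factors gives the claim.
\end{proof}

Applying this twice shows that $\mu_J\mapsto\mu_J+N$ multiplies the invariant by $\ell^2$. The exponent is printed with the opposite sign in \cite{M}. With $\ell$ and $m$ read off the same line, our sign is the one forced by the formula for $\theta$.

\section{Modified traces}\label{sec:trace}

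Let $\Ch$ be the polynomial with $\Ch(s+s^{-1})=s^N+s^{-N}$. On $V_x$ we have $\Ch(\Omega)=-\tr g$ and $\md(\mu)=N^2/\Ch'(\Omega)$. For a regular word $X$ and $f\in\End_\U X(u,e)$, put
\[
\mt_X(f)=N\tr\big(\Ch'(\Omega)^{-1}f\big).
\]
This functional is cyclic, and equals $\md(\mu)$ on the identity of $V_x$. It is the modified trace of \cite{GP18,BGPR}. We prove the two properties that we need. Write $\ptr_X$ for the partial quantum trace over $X$, and $\langle\cdot\rangle$ for the scalar of an endomorphism of $V_x$.

\begin{lemma}\label{lem:ptr}
Let $x=(g,p,\mu)$ be a color, $X$ a word, and $f$ an endomorphism of $xX$ in a generic gauge.
\begin{enumerate}
\item If $xX$ is regular, then $\langle\ptr_Xf\rangle=\md(\mu)^{-1}\mt_{xX}(f)$.
\item If $x$ and $X$ are regular, then $\md(\mu)\langle\ptr_Xf\rangle=\mt_X(\ptr_xf)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is nonempty. In (a), $f$ is an endomorphism of a module with regular central character. In (b), it corresponds to a map $X\to V_x^*\otimes V_x\otimes X$ between two such modules. Multiplicities in these modules are locally constant, being determined by the spectral projectors of $\Omega$. So $f$ extends continuously when the colors and gauge are perturbed, and we may assume that $x$, $X$ and $xX$ are all regular. Decomposing $X$ by Lemma~\ref{lem:center}, we reduce to $f\in\End_\U(V_1\otimes V_2)$ for two letters.

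Put $z_i=\omega^{\mu_i}$ and $Q=\gY_1\gY_2^{-1}$, and let $\Omega_i$ be the Casimir value on $V_i$. Then
\begin{multline*}
\Delta\Omega=\Omega_1\gK_2+\Omega_2\gK_1^{-1}-(q+q^{-1})\gK_1^{-1}\gK_2\\
+q^{-1}Q(z_1\gK_1^{-1}-1)(\gK_2-z_2^{-1})+qQ^{-1}(1-z_1^{-1}\gK_1^{-1})(z_2-\gK_2).
\end{multline*}
For $0\le j<N$, expand $(\Delta\Omega)^j$ in monomials $Q^{i}\gK_1^{-k}\gK_2^{l}$ with $|i|,k,l\le j$ and $k,l\ge0$. The trace over $V_2$ against $\gK_2^{1-N}$ retains only $i=0$ and $l=N-1$, with a factor $N$. It therefore vanishes for $j<N-1$.

For $j=N-1$ the result is a scalar, so only $k=0$ contributes. The relevant terms come from
\[
\big((\Omega_1-q^{-1}Q-qQ^{-1})\gK_2\big)^{N-1}=\frac{\Ch(\Omega_1)-\Ch(s+s^{-1})}{\Omega_1-s-s^{-1}}\,\gK_2^{N-1},
\]
where $s$ is a scalar multiple of $Q$. Writing $\Omega_1=r+r^{-1}$, the fraction is $\sum_{i,i'}(rs)^{i}(r/s)^{i'}$, with $i,i'$ running from $-\frac{N-1}2$ to $\frac{N-1}2$. Its constant term in $s$ is $\Ch'(\Omega_1)/N$. The trace over $V_1$ against $\gK_1^{N-1}$ is computed in the same way, from the coefficient of $\gK_1^{-1}\gK_2^0$ in $\Delta\Omega$. Thus
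\[
\langle\ptr_2(\Delta\Omega)^j\rangle=\delta_{j,N-1}\Ch'(\Omega_1),\qquad \langle\ptr_1(\Delta\Omega)^j\rangle=\delta_{j,N-1}\Ch'(\Omega_2).
\]

In particular $(\Delta\Omega)^{N-1}$ is not a combination of lower powers. So each of the $N$ simple modules occurs exactly once in $V_1\otimes V_2$, and these powers span $\End_\U(V_1\otimes V_2)$. The eigenvalues $\Omega^{(k)}$ of $\Delta\Omega$ are the roots of $\Ch$ plus a constant. Lagrange interpolation gives
\[
\mt\big((\Delta\Omega)^j\big)=N^2\sum_k\frac{(\Omega^{(k)})^j}{\Ch'(\Omega^{(k)})}=N^2\delta_{j,N-1}.
\]
Hence $\mt(f)=\md(\mu_1)\langle\ptr_2f\rangle=\md(\mu_2)\langle\ptr_1f\rangle$ for all $f$.
\end{proof}

A \emph{regular cut} of a colored link $L\subset S^3$ is a tangle $D\colon X\to X$ with closure $L$ and with $X$ regular. A component is \emph{regular} if its meridian is.

\begin{proposition}\label{prop:cut}
Let $D\colon X\to X$ be a regular cut of $L$, in a generic gauge. Let $K$ be a component that either is regular or carries the first letter of $X$ with positive sign. Then
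\[
\Zpsi(L,K;\rho,\mu)=\md(\mu_K)^{-1}\,\mt_X\big(\cZ(D)\big).
\]
If $\rho$ is non-unipotent, then every component is the first letter of some regular cut.
\end{proposition}

\begin{proof}
If $K$ carries the first letter, apply Lemma~\ref{lem:ptr}(a). If $K$ is regular, pull an arc of $K$ to the top of $D$ and cut it there. This gives $D'\colon xX\to xX$ whose closure on $x$ is isotopic to $D$. Its closure on $X$ is a $1$-$1$ tangle presenting $(L,K)$. Apply Lemma~\ref{lem:ptr}(b).

For the last claim, take a loop in $S^3\setminus L$ with regular holonomy. Changing its self-crossings makes it an unknot without changing its homotopy class. After a finger move, $K$ meets a spanning disk positively. Cut along this disk, listing that point first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}(b)]
Apply Proposition~\ref{prop:cut} and note that $\md(\mu_K)^{-1}=0$.
\end{proof}

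For a link with a regular component $K$, put
\[
\FN(L)=\md(\mu_K)\,\Zpsi(L,K;\rho,\mu).
\]
By Proposition~\ref{prop:cut}, $\FN(L)=\mt_X(\cZ(D))$ for every regular cut. In particular it does not depend on $K$.

\section{The invariant of a $3$-manifold}\label{sec:surgery}

\subsection{Surgery presentations}

A \emph{presentation} $\cP=(\Lambda,L,\rho)$ consists of a framed link $\Lambda\cup L\subset S^3$ and a representation $\rho$ of its group, log-decorated along $L$. We require that the longitude of each component $J$ of $\Lambda$, with framing $f_J$, satisfy
\begin{equation}\label{eq:surgery}
\rho(\lambda_J)=\epsilon^{f_J}.
\end{equation}
This is exactly the condition for $\rho$ to extend over the surgery on $\Lambda$. For $\epsilon=-1$ this is because the spin structure of $S^3$ extends over the filling of $J$ precisely when $f_J$ is even. Every triple $(M,L,\rho)$ has a presentation. The cores of the surgery tori are the \emph{dual knots}. Up to sign, the holonomy of a dual knot is that of the corresponding meridian.

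A \emph{blow-up} adds to $\Lambda$ an unknot with framing $\pm1$ around some strands, and gives those strands a compensating full twist. It adds one dual knot in $M\setminus L$ and leaves the others unchanged. We use Kirby's theorem in the following form.

\begin{theorem}[Kirby, Fenn--Rourke]\label{thm:kirby}
Two presentations of the same triple $(M,L,\rho)$, up to diffeomorphism and conjugation, are related by isotopies, blow-ups and their inverses, with the representation carried along at each step.
\end{theorem}

Indeed, a given diffeomorphism of pairs is realized up to isotopy by Kirby moves \cite{Kir}, \cite[Theorem~5.2]{CGP}, and handle slides are composites of blow-ups and their inverses \cite{FR}. The theorem is used in this form in \cite[Chapter~VII]{Tur}.

Call $\cP$ \emph{regular} if every component of $\Lambda$ is regular.

\begin{lemma}\label{lem:exists}
If $\rho$ is non-unipotent, then $(M,L,\rho)$ has a regular presentation with $\Lambda\neq\emptyset$.
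\end{lemma}

\begin{proof}
Every element of the link group is represented by an unknot. So a blow-up can add a component whose meridian has any prescribed holonomy in the image of $\rho$, up to sign. In particular we can make $\Lambda$ nonempty.

Let $J\subset\Lambda$ have non-regular meridian $g$, and let $h_0$ be a regular element of the image. Up to sign, $\tr(g^kh_0)$ is an affine function of $k$ whose value at $0$ is not $\pm2$. So $h=g^kh_0$ and $gh$ are both regular for large $k$. Blow up to create a component with meridian $\pm h$, and slide it over $J$ along a suitable band. The meridian of $J$ acquires holonomy $\pm gh$, and the other meridians keep theirs. Repeat for each non-regular component.
\end{proof}

Let $\cP$ be regular, and suppose $\Lambda\cup L$ has a regular component. Orient and log-decorate $\Lambda$ arbitrarily. Let $\sigma_\pm$ be the numbers of positive and negative eigenvalues of its linking matrix. Define
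\begin{equation}\label{eq:def}
\langle\cP\rangle=\Delta_+^{-\sigma_+}\Delta_-^{-\sigma_-}\sum_{k\in\{0,\dots,N-1\}^{\Lambda}}\ \prod_{J\subset\Lambda}\md(\mu_J+k_J)\ \FN(\Lambda\cup L;\rho,\mu+k).
\end{equation}

\begin{lemma}\label{lem:kirbycolor}
$\langle\cP\rangle$ does not depend on the orientation or log-decoration of $\Lambda$.
\end{lemma}

\begin{proof}
Fix $J\subset\Lambda$ with meridian $g$, and cut it open to get a $1$-$1$ tangle $T$. Each way of orienting and log-decorating $J$ corresponds to a one-letter word $X$, of either sign, with holonomy $g$. The corresponding value of $\FN$ is $\mt_X(\cZ(T_X))$.

By \eqref{eq:surgery} the longitude is $\pm1$, so it fixes every flat morphism. By Theorem~\ref{thm:natural}, the value therefore depends only on the isomorphism class of $X(u,e)$. So does the weight $\md$, which is a function of the Casimir. For every choice, the sum over $k_J$ runs once through the $N$ simple modules of Lemma~\ref{lem:center}(b).
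\end{proof}

\subsection{Blowing up}

\begin{lemma}\label{lem:blowup}
The constants $\Delta_\pm$ are nonzero. Let $X$ be a word with regular holonomy $g$, and let $s=\pm1$. Encircle $X$ positively by an unknot $O$ with framing $-s$ and color $(\epsilon g^s,p,\mu_O+k)$. Then in a generic gauge
\[
\sum_{k=0}^{N-1}\md(\mu_O+k)\,\cZ(O\cup X)=\Delta_{-s}\,\cZ(\text{$s$ full twists of the ribbon $X$}).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the sum in \eqref{eq:Delta}. Expanding $|\gamma|^2$ and summing first over $k$ gives $|\gamma|^2=N$ for odd $N$, and $|\gamma|^2=N(1-\epsilon\,\ii^N)=2N$ for even $N$.

Both diagrams have the form $T_X$, where $T$ is an arc with a meridian circle or an arc with a curl. The longitudes of these arcs are $\epsilon g^s$ and $g^s$, which conjugate flat morphisms in the same way. The module $X(u,e)$ is a sum of images of modules $V_x$ with $x=(g,p,\mu)$, as $\mu$ varies. By Theorem~\ref{thm:natural} it suffices to treat $X=x$.

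The parameters $\nu$ on $O$ are then $s\nu+k$, with $k$ ranging as in \eqref{eq:Delta}. Put $n_0=(N-1)^2/4$. By Theorem~\ref{thm:known}(c), the left side is
\[
(-1)^{N-1}N\sum_k\frac{[\nu]}{[s\nu+k]}\,\omega^{-s((s\nu+k)^2-n_0)+2\nu(s\nu+k)}
=(-1)^{N-1}\epsilon N\,\omega^{s(\nu^2+n_0)}\sum_k\omega^{-sk^2}\,\frac{\omega^{\nu+sk}-\omega^{-\nu-sk}}{\omega^\nu-\omega^{-\nu}}.
\]
By the symmetry $k\mapsto-k$, the last sum equals $\sum_k\omega^{-sk(k-1)}$. The total is $\Delta_{-s}\theta(\mu)^s$.
\end{proof}

The matrix $\epsilon g^s$ is the one required by \eqref{eq:surgery}, and a blow-up with framing $-s$ increases $\sigma_{-s}$ by one. So if $L$ has a regular component, at which we may cut, a blow-up between \emph{regular} presentations preserves $\langle\cP\rangle$. The chain given by Theorem~\ref{thm:kirby} may pass through presentations that are not regular. We deal with this next.

\subsection{Invariance}

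\begin{proposition}\label{prop:step1}
If $L$ has a regular component $K_0$, then all regular presentations of $(M,L,\rho)$ have the same value.
\end{proposition}

\begin{proof}
Join two of them by a chain $\cP_0,\dots,\cP_n$ as in Theorem~\ref{thm:kirby}, and use it to identify all the presented manifolds with $M$. By general position, the dual knots that occur anywhere in the chain form a link in $M\setminus L$. Call a component of this link \emph{bad} if its holonomy is not regular. No bad knot belongs to $\cP_0$ or $\cP_n$.

Let $C$ be a small zero-framed meridian of $K_0$, and let $(g_0,p_0,\mu_0)$ be the color of $K_0$ there. The group of $M\setminus(L\cup C)$ is obtained from that of $M\setminus L$ by adjoining a generator that commutes with this meridian. So each $t$ in the centralizer torus of $g_0$ extends $\rho$ to a representation $\rho_t$. Color $C$ by $(t,p_0,\mu_C)$.

Now push fingers out of $C$, inside $M\setminus L$, so that it clasps each bad knot once and misses the other dual knots. The holonomy $g$ of a bad knot becomes $g\,ht^{\pm1}h^{-1}$, where $h$ does not depend on $t$. The other dual knots keep their holonomies. If $t$ has eigenvalues $r^{\pm1}$, the new trace has the form $A r+A'r^{-1}$, which is not identically $2$ or $-2$. So for generic $t$ every dual knot has regular holonomy.

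Each $\cP_i$ now gives a regular presentation $\cP_i^C$ of $(M,L\cup C,\rho_t)$. Consecutive ones still differ by an isotopy or a blow-up, possibly with strands of $C$ passing through the unknot. By Lemmas~\ref{lem:kirbycolor} and~\ref{lem:blowup}, $\langle\cP_0^C\rangle=\langle\cP_n^C\rangle$.

For $i=0$ and $i=n$ the fingers can be retracted without meeting a dual knot of $\cP_i$. Theorem~\ref{thm:known}(c) then gives
\[
\langle\cP_i^C\rangle=\omega^{2\nu_0\nu_C}[\nu_0]\,\langle\cP_i\rangle.
\]
Since $K_0$ is regular, $[\nu_0]\ne0$.
\end{proof}

We record a fact of linear algebra. When a component $J$ is added to $\Lambda$, the linking matrix is bordered by one row and column. The pair $(\sigma_+,\sigma_-)$ then increases by the pair $(s_+,s_-)$ of Theorem~\ref{thm:main}(c). In particular the increase depends only on $J$ as a framed knot in the manifold presented by $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
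By Lemma~\ref{lem:exists} there is a regular presentation $\cP$ with $\Lambda\ne\emptyset$. We define $\ZN(M,L;\rho,\mu)=\langle\cP\rangle$.

Let $\cP'=(\Lambda',L,\rho)$ be another one. Choose components $J\subset\Lambda$ and $J'\subset\Lambda'$, with dual knots $\gamma,\gamma'\subset M\setminus L$, which we may take to be disjoint. Frame them by the meridians of $J$ and $J'$. Surgery on $\gamma$ gives the manifold $M_\gamma$ presented by $\Lambda\setminus J$, with $J$ as its core. Surgery on both gives a manifold $M''$ containing $L\cup J\cup J'$. The complement of this link is $M\setminus(L\cup\gamma\cup\gamma')$, so it carries the restriction of $\rho$. Choose a regular presentation $(\Lambda'',L\cup J\cup J')$ of $M''$.

For each color on $J$, both
\[
(\Lambda\setminus J,\ L\cup J)\qquad\text{and}\qquad(\Lambda''\cup J',\ L\cup J)
\]
are regular presentations of $(M_\gamma,L\cup J)$. Since $J$ is regular, they have the same value by Proposition~\ref{prop:step1}. Multiply by $\Delta_+^{-s_+}\Delta_-^{-s_-}\md(\mu_J+k)$ and sum over $k$. This gives
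\[
\langle\cP\rangle=\langle(\Lambda''\cup J\cup J',\,L,\rho)\rangle.
\]
By symmetry the right side also equals $\langle\cP'\rangle$. So $\ZN$ is well defined and invariant.

A presentation that is regular for $\rho$ stays regular for nearby representations. The lines and logarithms on $\Lambda$ can be chosen holomorphically there, so \eqref{eq:def} is holomorphic. This proves (a).

For (b), take a regular cut $D\colon X\to X$ whose first letter lies on $K$, and blow up along an unknot encircling $X$. This is a regular presentation of $(S^3,L,\rho)$. Compute $\FN$ using the cut along $X$. Lemma~\ref{lem:blowup} gives $\ZN(S^3,L;\rho,\mu)=\mt_X(\cZ(D))$, and (b) follows from Proposition~\ref{prop:cut}.

For (c), move $J$ from $L$ to $\Lambda$ in a regular presentation of $(M,L,\rho)$. Finally, (b) and repeated use of (c) force formula \eqref{eq:def}, which proves uniqueness.
\end{proof}

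Theorem~\ref{thm:opposite} for $\ZN$ follows term by term from \eqref{eq:def}, using a cut at a component of $\Lambda$.

\section{Examples and the Reidemeister torsion}\label{sec:examples}

\begin{example}
Let $4\nmid N$ and let $\rho$ be diagonal, with the same line on every component. For renormalizable log-meridians, \cite[\S7.2]{M} identifies $\FN$ with the link invariant used in \cite{CGP}, with $r=N$ and $\alpha=2\nu$. So \eqref{eq:def} is the surgery formula of \cite{CGP}.
\end{example}

\begin{example}\label{ex:pole}
Present $S^1\times S^2$ by the zero-framed unknot, with meridian eigenvalue $m\neq\pm1$. Then
\[
\ZN(S^1\times S^2;\rho)=\sum_{k=0}^{N-1}\md(\mu+k)^2=
\begin{cases}
-2N^3(m-m^{-1})^{-2}, & N>2,\\
-8(m+m^{-1}-2)^{-1}, & N=2.
\end{cases}
\]
For no $N$ does this extend continuously to $m=1$.
\end{example}

By \cite[Theorem~3]{M}, if no meridian of a link $L$ has trace $2$, then the product of $\mathrm Z_2^\psi(L,K)$ with the invariant of the mirror image is
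\[
\pm(m_K+m_K^{-1}-2)\,\tau(S^3\setminus L,\rho),
\]
where $\tau$ is the twisted Reidemeister torsion. We need this only when all longitudes have trivial holonomy, so that log-meridians matter only modulo $2$.

\begin{corollary}\label{cor:torsion}
If $\rho\colon\pi_1(M)\to\SL$ is non-unipotent and acyclic, then
\[
\mathrm Z_2(M;\rho)\,\mathrm Z_2(-M;\rho)=\pm\,4^{2b_1(M)+1}\,\tau(M,\rho).
\]
In particular $\mathrm Z_2(M;\rho)\ne0$.
\end{corollary}

\begin{proof}
Take a regular presentation with $n\ge1$ components. Its mirror image presents $-M$. For $N=2$ we have $\md(\mu+1)=-\md(\mu)$. By Theorem~\ref{thm:parabolic}(a), $\FN$ also changes sign when some $\mu_J$ increases by $1$. So all $2^n$ terms of \eqref{eq:def} are equal.

We have $\Delta_+\Delta_-=16$, $\sigma_++\sigma_-=n-b_1(M)$ and $\md(\mu)^2=-4/(m+m^{-1}-2)$. The product of the two invariants is therefore
\[
\pm\,16^{\,b_1(M)-n}\cdot4\,\tau(S^3\setminus\Lambda,\rho)\prod_{J\subset\Lambda}\frac{16}{m_J+m_J^{-1}-2}.
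\]
The surgery tori and their boundaries are acyclic, and the torus filling $J$ has torsion $\pm(m_J+m_J^{-1}-2)^{-1}$. The gluing formula for torsion finishes the proof.
\end{proof}

A lift of the holonomy of a closed hyperbolic manifold is acyclic \cite{Rag}. So the invariant $\mathrm Z_2$ is nonzero for every such manifold and lift.

\appendix

\section{Dilogarithms}\label{app}

As in \cite[Appendix~A]{M}, let
\[
\varphi(\zeta)=\Phi_{\sqrt N}\Big(\tfrac{\ii}{\sqrt N}\big(\zeta-\tfrac{N-1}2\big)\Big),\qquad \tilde\varphi(\zeta)=\omega^{(N-1)\zeta}\varphi(\zeta+N-1),
\]
where $\Phi_{\mathsf b}$ is Faddeev's quantum dilogarithm. We use two standard facts \cite[\S6]{FKV}. The first is the recurrence $\varphi(\zeta+1)=\varphi(\zeta)/(1-\omega^{\zeta+1})$. The second is that $\Phi_{\mathsf b}(z)e^{-\pi\ii z^2}$ has a nonzero limit as $\operatorname{Re}z\to+\infty$ with $\operatorname{Im}z$ bounded. Part (a) below is closely related to the weight-basis formulas of \cite{MR,Mb}.

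\begin{lemma}\label{lem:dilog}
Consider an admissible, unpinched positive crossing in the gauge $(u,e)$.
\begin{enumerate}
\item If $g_1e=m_1^{-1}e$, then $c(v(\mu_1)\otimes\xi)=S_{-\mu_1}\xi\otimes v(\mu_1)$.

\noindent If $g_4u=m_2^{-1}u$, then $c(\xi\otimes v(-\mu_2))=v(-\mu_2)\otimes S_{\mu_2}\xi$.
\item Let $\operatorname{Im}\zeta_{\rm N}\to-\infty$, while $\operatorname{Re}\zeta_{\rm N}$, $\beta_4-\beta_2$, $\beta_3-\beta_1$, $\mu_1$ and $\mu_2$ stay bounded. Then
\[
\cK=\tfrac1N\,\omega^{-(\beta_4-\beta_2)(\beta_3-\beta_1)}\,(1+o(1)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le n<N$, the recurrence gives
\begin{equation}\label{eq:poly}
\frac{\varphi(\zeta+n)}{\tilde\varphi(\zeta)}=\omega^{-(N-1)\zeta}\prod_{j=n+1}^{N-1}(1-\omega^{\zeta+j}).
\end{equation}
This is a polynomial in $\omega^{-\zeta}$ of degree less than $N$, with constant term $\delta_{n,0}$. Its average over $N$ consecutive values of $\zeta$ is therefore $\delta_{n,0}$.

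(a) In the first case \eqref{eq:module} gives $a_1=a_3=m_1$ and $b_4=b_2/m_1$. Write $\beta_4=\beta_2-\mu_1+n$, so that $\zeta_{\rm N}=\zeta_{\rm W}+n$. In $\omega^{\mu_1\beta_1}\cK$, the only factor that depends on $\beta_1$ is \eqref{eq:poly} at $\zeta=\zeta_{\rm W}$. Summing over $\beta_1$ forces $n=0$. Then $\zeta_{\rm S}=\zeta_{\rm E}$, and the remaining coefficient is $\omega^{\mu_1\beta_3}$, as claimed.

In the second case $a_2=a_4=m_2^{-1}$ and $b_3=m_2b_1$. Write $\beta_3=\beta_1+\mu_2-n$, so that $\zeta_{\rm S}=\zeta_{\rm W}+n$. Summing $\omega^{-\mu_2\beta_2}\cK$ over $\beta_2$ again forces $n=0$. Then $\zeta_{\rm E}=\zeta_{\rm N}$, and the remaining coefficient is $\omega^{-\mu_2\beta_4}$.

(b) By \eqref{eq:poly} with $n=0$, we may replace $\tilde\varphi(\zeta_{\rm W})$ by $\varphi(\zeta_{\rm W})$. Each of the four factors $\varphi(\zeta)$ is asymptotic to a fixed constant times $\omega^{-(\zeta-(N-1)/2)^2/2}$. The constants cancel, and so do the linear terms, because $\zeta_{\rm N}+\zeta_{\rm S}=\zeta_{\rm E}+\zeta_{\rm W}$. The quadratic terms leave the exponent
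\[
-\tfrac12(\zeta_{\rm N}^2+\zeta_{\rm S}^2-\zeta_{\rm E}^2-\zeta_{\rm W}^2)=-(\beta_4-\beta_2+\mu_1)(\beta_3-\beta_1-\mu_2).
\]
Adding the exponent of $\omega$ in \eqref{eq:kernel} gives $-(\beta_4-\beta_2)(\beta_3-\beta_1)$.
\end{proof}

\end{document}
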